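\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\btw}{\mathsf{btw}}
\newcommand{\oct}{\mathsf{oct}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\XP}{\textsf{XP}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\W}{\textsf{W[1]}}
\newcommand{\SP}{\textsc{$H$-Subgraph-Packing}}
\newcommand{\IP}{\textsc{$H$-Induced-Subgraph-Packing}}
\newcommand{\OP}{\textsc{$H$-Odd-Minor-Packing}}
\newcommand{\ScP}{\textsc{$H$-Scattered-Packing}}

\title{Packing dichotomies on bipartite tree decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
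\maketitle

\begin{abstract}
\noindent
Bipartite treewidth ($\btw$) generalizes both treewidth and the odd cycle transversal number. Jaffke, Morelle, Sau, and Thilikos gave \XP-algorithms, parameterized by $\btw$, for four ways of packing a 2-connected non-bipartite graph $H$, and asked whether these problems are \FPT. We settle all four. \SP{} and \IP{} can be solved in time $2^{O(k\log k)}\cdot n^{O(1)}$ on decompositions of width $k$, whereas \OP{} and \ScP{} are \W-hard. For the first two problems we classify every connected graph $H$ on at least three vertices. They are \FPT{} if no block of $H$ is bipartite and \W-hard otherwise, with one exception: if $H$ consists of two cliques of the same size $q\ge3$ joined by an edge, then the non-induced problem has a randomized \FPT-algorithm. Our algorithms also work for the more general parameter Odd-Cycle-Packing-treewidth.
\end{abstract}

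\section{Introduction}

Odd-minors refine minors by keeping track of the parity of cycles. A class that excludes an odd-minor can be dense, as the bipartite graphs show. The structure theorem of Demaine, Hajiaghayi, and Kawarabayashi~\cite{DHK}, in the form given by Tazari~\cite{Taz}, builds the graphs of such a class from minor-free pieces and almost bipartite pieces.

Jaffke, Morelle, Sau, and Thilikos~\cite{JMST} studied algorithms on the decompositions that use only pieces of the second kind. In a \emph{bipartite tree decomposition} of width $k$, each bag consists of at most $k$ apex vertices and a bipartite part, and this part shares at most one vertex with each neighboring bag. The resulting parameter, \emph{bipartite treewidth}, satisfies $\btw\le\tw+1$ and $\btw\le\oct$, where $\tw$ is treewidth and $\oct$ is the odd cycle transversal number. For packing problems (defined in Section~\ref{sec-def}), they obtained the following dichotomy.

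\begin{proposition}[\cite{JMST}]\label{old}
Let $H$ be a 2-connected graph. Each of \SP, \IP, \OP, and \ScP{} is \NP-complete on bipartite graphs if $H$ is bipartite, and is in \XP{} parameterized by $\btw$ otherwise.
\end{proposition}

Their algorithms have running time $n^{O(k)}$, up to a factor depending on $k$. They ask whether the four problems are \FPT, and suspect that they are. They announce this, without proof, for \textsc{$K_t$-Subgraph-Packing}, and they name the \emph{paw} (a triangle with a pendant edge) as a concrete open case. They also ask for a problem that is \NP-complete for bounded $\btw$ but not for bounded $\oct$.

\subparagraph{Our results.}
We answer all of these questions (cf.\ Table~\ref{tab}). A \emph{barbell} is a graph made of two disjoint copies of $K_q$, for some $q\ge3$, and one edge between them. Note that a bridge counts as a bipartite block.

\begin{theorem}\label{main}
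Let $H$ be a fixed connected graph on $h\ge3$ vertices.
\begin{enumerate}
\item If no block of $H$ is bipartite, then \SP{} and \IP{} can be solved in time $2^{O(k\log k)}\cdot n^{O(1)}$, given a bipartite tree decomposition of width $k$.
\item If $H$ is a barbell, then \SP{} has a bounded-error randomized algorithm with the same running time, while \IP{} is \W-hard parameterized by $\btw$.
\item In all other cases, both problems are \W-hard parameterized by $\btw$. If some bipartite block of $H$ is not a bridge, they are \NP-complete on graphs with $\btw\le h$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
For every 2-connected non-bipartite graph $H$, \OP{} is \W-hard parameterized by $\btw$. For every connected non-bipartite graph $H$, \ScP{} is \W-hard parameterized by $\oct$, and hence by $\btw$.
\end{theorem}

\begin{itemize}
\item Both algorithms run in the same time on the more general \emph{OCP-tree decompositions} of Choi, Gorsky, Kim, McFarland, and Wiederrecht~\cite{OCP}. With the approximation algorithm of~\cite{OCP}, no decomposition has to be supplied (Corollary~\ref{nodec}).
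\item If $H$ is as in item~1 and some block of $H$ is not a clique, then our running time for \SP{} is optimal under the Exponential Time Hypothesis (ETH). Indeed, Esmer and Marx~\cite{EM} exclude time $2^{o(\tw\log\tw)}\cdot n^{O(1)}$ for such $H$.
\item Under the ETH, none of the problems shown to be \W-hard can be solved in time $f(k)\cdot n^{o(k/\log k)}$. For \ScP{} the bound is $f(k)\cdot n^{o(k)}$.
\item Packing paws and \textsc{Odd Cycle Packing} are both \W-hard parameterized by $\btw$.
\item If $H$ is a triangle and a $4$-cycle sharing one vertex, then \SP{} is \NP-complete for $\btw\le6$. It is polynomial for bounded $\oct$, since a packing has at most $\oct(G)$ members.
\end{itemize}

\begin{table}[htb]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
Packing & Connected graph $H$ & In \cite{JMST} & Here\\
\hline
(Induced) subgraph & 2-connected, non-bipartite & \XP & \FPT\\
(Induced) subgraph & no bipartite block & -- & \FPT\\
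Subgraph & barbell & -- & randomized \FPT\\
Induced subgraph & barbell & -- & \W-hard\\
(Induced) subgraph & any other non-bipartite graph & -- & \W-hard\\
Odd-minor, scattered & 2-connected, non-bipartite & \XP & \W-hard\\
\hline
\end{tabular}
\caption{Packing problems parameterized by bipartite treewidth.}\label{tab}
\end{table}

\subparagraph{Related results.}
Kirkpatrick and Hell~\cite{KH} proved that partitioning a graph into copies of $H$ is \NP-complete for every connected $H$ on at least three vertices. Esmer and Marx~\cite{EM} solve \SP{} in time $2^{O(\tw\log\tw)}\cdot n^{O(1)}$. Thus, in items~1 and~2 of Theorem~\ref{main}, the bound known for treewidth survives when large bipartite parts are allowed in the bags. Hybrid parameters of this kind go back to the $\mathcal H$-treewidth of Eiben, Ganian, Hamm, and Kwon~\cite{EGHK}, in which the free part of a bag meets no other bag. See~\cite{AKL} for exact algorithms and~\cite{IKK} for approximation algorithms in that setting. OCP-tree decompositions were introduced in~\cite{OCP}, where they yield an \XP-algorithm for \textsc{Independent Set}.

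\subparagraph{Organization of the paper.}
Section~\ref{sec-over} outlines the proofs and Section~\ref{sec-def} contains the definitions and the results that we quote. The algorithms are in Section~\ref{sec-fpt} and the reductions in Section~\ref{sec-hard}. Section~\ref{sec-open} lists open questions.

\section{Overview of our techniques}\label{sec-over}

\subsection{Dynamic programming algorithms}

Delete the apex vertices of a bag. What remains is the bipartite part, with a subgraph hanging at each of its vertices. We call such a vertex together with its subgraph a \emph{piece}. As observed in~\cite{JMST} for 2-connected non-bipartite $H$, few members of a packing meet the apices, and no other member meets two pieces. The algorithm of~\cite{JMST} guesses which children these few members enter, and then guesses the members themselves. Its authors remark that color-coding~\cite{AYZ} removes the second guess in the non-induced case.

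We avoid both guesses. We guess only how the few copies are cut up by the pieces, and we compute for every piece the cost of hosting each part. Color-coding is then applied to the \emph{pieces}, after which each copy can be placed independently of the others.

If $H$ has a bridge, many copies may use edges of the bipartite part. For a barbell these edges form a matching, and a clique through the apices involves at most two bipartite vertices. Such a clique can be encoded as one colored edge in a matching problem.

\subsection{Hardness results}

Our main tool lets a constant number of apex vertices change the subgraph hanging at exactly one vertex of a large set. It is built from the gadgets of Kirkpatrick and Hell~\cite{KH}, which were also used in~\cite{EM} to realize relations. With this tool we force a copy of $H$ through the apices to use a path on \emph{three} bipartite vertices, which is enough to encode a variable occurring in three constraints.

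For odd-minors, an apex vertex can release one blocked vertex for use by a long path. This leads to a selection gadget in the spirit of Slivkins' reduction for disjoint paths in acyclic digraphs~\cite{Sli}.

\section{Definitions}\label{sec-def}

\subsection{Basic definitions}

We write $[N]=\{1,\dots,N\}$, and $e(G)$ for the number of edges of $G$. The set $N_G(U)$ consists of the vertices outside $U$ with a neighbor in $U$. The input graph has $n$ vertices. The graph $H$ is fixed, connected, and has $h\ge3$ vertices; hidden constants may depend on $H$. A \emph{block} is a maximal connected subgraph without a cut vertex, so each block of $H$ is a bridge or is 2-connected (and then has at least three vertices). A \emph{leaf block} contains at most one cut vertex of $H$.

\subparagraph{Packings.}
An \emph{(induced) copy} of $H$ is an (induced) subgraph isomorphic to $H$. An \emph{embedding} is an injection that preserves adjacency; it is \emph{induced} if it also preserves non-adjacency. \SP{} and \IP{} ask for the maximum number of vertex-disjoint copies and induced copies, respectively. We denote this number by $\nu(G)$, the variant being clear from the context. An \emph{(induced) $H$-factor} is such a packing that covers $V(G)$. \ScP{} asks for the maximum number of disjoint copies with no edge between any two of them.

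\subparagraph{Odd-minors.}
The graph $H$ is an \emph{odd-minor} of $G$ if $G$ contains disjoint trees $T_z$ for $z\in V(H)$ and a \emph{connecting edge} between $T_y$ and $T_z$ for each $yz\in E(H)$, such that some 2-coloring is proper on every tree and makes every connecting edge monochromatic. \OP{} asks for the maximum number of disjoint subgraphs that have $H$ as an odd-minor. For $H=K_3$ this is \textsc{Odd Cycle Packing}.

\subsection{Treewidth-like parameters and preliminary results}

Let $(T,\chi)$ be a tree decomposition of $G$, with an \emph{apex set} $\alpha(t)\subseteq\chi(t)$ for each node $t$. Put $\beta(t)=\chi(t)\setminus\alpha(t)$. The \emph{adhesions} are the sets $\chi(t)\cap\chi(t')$ for $tt'\in E(T)$.
\begin{itemize}
\item This is a \emph{bipartite tree decomposition}~\cite{JMST} if every $G[\beta(t)]$ is bipartite and $|\beta(t)\cap\chi(t')|\le1$ for all adjacent nodes $t,t'$. Its width is $\max_t|\alpha(t)|$.
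\item It is an \emph{OCP-tree decomposition}~\cite{OCP} if, for every $t$, each component of $G-\chi(t)$ has at most one neighbor in $\beta(t)$. Its width is the least $k$ such that all adhesions have size at most $k$ and, for every $t$, $|\alpha(t)|$ plus the maximum number of disjoint odd cycles in $G[\beta(t)]$ is at most $k$.
\end{itemize}
The minimum widths are $\btw(G)$ and the \emph{OCP-treewidth} of $G$. A bipartite tree decomposition of width $k$ is an OCP-tree decomposition of width at most $k+1$, because the neighborhood of a component of $G-\chi(t)$ lies in a single adhesion at $t$.

\begin{proposition}[\cite{OCP}]\label{approx}
Given $G$ and $k$, one can in time $2^{k^{O(1)}}n^{O(1)}$ either certify that the OCP-treewidth of $G$ exceeds $k$, or compute an OCP-tree decomposition of width $k^{O(1)}$.
\end{proposition}

Composing a $2\ell$-perfect hash family with all maps $[2\ell]\to[\ell]$ gives the following.

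\begin{proposition}[\cite{AYZ,NSS}]\label{hash}
Given a set $B$ and $\ell\ge1$, one can compute in time $2^{O(\ell\log\ell)}|B|^{O(1)}$ a family of maps $B\to[\ell]$ such that every map from a subset of $B$ of size at most $2\ell$ to $[\ell]$ extends to a member of the family.
\end{proposition}

\begin{proposition}[\cite{MVV,CGM}]\label{exact}
There is a randomized polynomial-time algorithm that decides, with one-sided error, whether a multigraph with non-negative integer edge weights written in unary has a perfect matching of a given weight.
\end{proposition}

An instance of \textsc{2-CSP} has variables with domain $[N]$ and $m$ constraints. A constraint $e=ij$ joins two distinct variables and lists the allowed pairs $R_e\subseteq[N]^2$. The question is whether some assignment satisfies all constraints. The problem generalizes \textsc{Multicolored Clique}, so it is \W-hard parameterized by $m$.

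\begin{proposition}[\cite{Marx}, see also \cite{KMPS}]\label{csp}
Under the ETH, \textsc{2-CSP} cannot be solved in time $f(m)\cdot N^{o(m/\log m)}$ for any computable $f$.
\end{proposition}

\section{\FPT-algorithms for packing problems}\label{sec-fpt}

We first reduce the dynamic programming to four operations on tables. We then implement these operations twice: for graphs without a bipartite block, and for barbells.

\subsection{General dynamic programming scheme}

A \emph{region} is a pair $(U,X)$ of disjoint vertex sets with $N_G(U)\subseteq X$; we call $X$ its \emph{boundary}. A region $(U,X)$ is \emph{assembled on $B$} if $U$ is the disjoint union of $B$ and of possibly empty sets $U_v$, $v\in B$, such that
\begin{itemize}
\item $(U_v,X\cup\{v\})$ is a region for each $v\in B$, and
\item $G[B]$ has no odd cycle of length at most $h$.
\end{itemize}
The sets $P_v=U_v\cup\{v\}$ are the \emph{pieces}. Every edge between two pieces has both ends in $B$.

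Suppose that each region has a \emph{table}, that the table of $(\emptyset,\emptyset)$ is known, and that $\nu(G[U])$ is an entry of the table of $(U,\emptyset)$. Consider the following operations, in which all pairs are regions.
\begin{description}
\item[Enlarge.] Compute the table of $(U,X')$ from that of $(U,X)$, where $X\subseteq X'$.
\item[Join.] Compute the table of $(U_1\cup U_2,X)$ from those of $(U_1,X)$ and $(U_2,X)$, where $U_1\cap U_2=\emptyset$.
\item[Forget.] Compute the table of $(U\cup Y,X\setminus Y)$ from that of $(U,X)$, where $Y\subseteq X$.
\item[Assemble.] Compute the table of a region $(U,X)$ assembled on $B$ from the tables of the regions $(U_v,X\cup\{v\})$.
\end{description}
An operation is \emph{efficient} if it takes time $2^{O(\kappa\log\kappa)}n^{O(1)}$ on boundaries of size at most $\kappa$.

\begin{lemma}\label{scheme}
If the four operations are efficient, then $\nu(G)$ can be computed in time $2^{O(k\log k)}n^{O(1)}$ from an OCP-tree decomposition of width $k$.
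\end{lemma}

\begin{proof}
For each node $t$, greedily find a maximal family of disjoint odd cycles of length at most $h$ in $G[\beta(t)]$, and move their vertices to $\alpha(t)$. Now $|\alpha(t)|\le hk$, and $G[\beta(t)]$ has no odd cycle of length at most $h$.

Root $T$. Let $W_t$ be the set of vertices that occur in the subtree of $t$ but not in the bag of its parent. Working upward, we compute the table of $(C,N_G(C))$ for every component $C$ of every $G[W_t]$. Here $N_G(C)$ lies in an adhesion or is empty, so it has size at most $k$. Put
\[X=N_G(C)\cup(C\cap\alpha(t)),\qquad B=C\cap\beta(t),\]
so that $|X|\le(h+1)k$.

Each component of $G[C\setminus\chi(t)]$ is a component of $G[W_{t'}]$ for a child $t'$, so its table is known. It is also a component of $G-\chi(t)$, so it has at most one neighbor in $B$; its other neighbors lie in $X$. Let $U_v$ be the union of these components that are adjacent to $v\in B$, and let $U_0$ be the union of those with no neighbor in $B$.

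Enlarge and Join give the tables of $(U_0,X)$ and of all $(U_v,X\cup\{v\})$. Assemble gives the table of $(C\setminus U_0,X)$. One Join and one Forget then give that of $(C,N_G(C))$. At the root we obtain $\nu$ for every component of $G$. The number of operations is polynomial.
\end{proof}

\subsection{Graphs without a bipartite block}

We treat both problems at once. For \IP, read ``copy'' and ``embedding'' as ``induced copy'' and ``induced embedding''.

A \emph{fragment} on $X$ is a pair $(S,\varphi)$, where $\varphi$ is an injection from a non-empty set $D\subseteq V(H)$ to $X$, and $S\subseteq V(H)\setminus D$ satisfies $N_H(S)\subseteq D$. The vertices of $D$ are \emph{pinned} and those of $S$ are \emph{free}. A \emph{pattern} on $X$ is a set of fragments whose injections have disjoint images. It has at most $|X|$ fragments, so there are $2^{O(|X|\log|X|)}$ patterns.

A \emph{realization} of a pattern $\sigma$ in $(U,X)$ extends each $\varphi$ to an embedding of $H[S\cup D]$ in $G$ that maps $S$ into $U$, with disjoint images for different fragments. Let $\val(U,X,\sigma)$ be the maximum of $\nu(G[U\setminus I])$ over all realizations, where $I$ is the union of the images. It is $-\infty$ if there is no realization. These values form the table of $(U,X)$.

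The first three operations are the usual ones for bounded treewidth.

\begin{lemma}\label{basic}
Enlarge, Join, and Forget are efficient.
\end{lemma}

\begin{proof}
\emph{Enlarge.} A pattern on $X'$ has value $-\infty$ if some $\varphi$ is not an embedding, or if a free vertex has an $H$-neighbor pinned to $X'\setminus X$. Otherwise, delete from every fragment the vertices pinned to $X'\setminus X$. A fragment that loses all its pinned vertices has no free vertex, because $H$ is connected, and we drop it. There is no edge between $U$ and $X'\setminus X$, so the resulting pattern on $X$ has the same value.

\emph{Join.} There is no edge between $U_1$ and $U_2$. Split every free set into two parts with no edge of $H$ between them, which gives patterns $\sigma_1$ and $\sigma_2$. The required value is the maximum of $\val(U_1,X,\sigma_1)+\val(U_2,X,\sigma_2)$ over all splits.

\emph{Forget.} Take a realization of $\sigma'$ in $(U\cup Y,X\setminus Y)$ and a packing in the rest of $G[U\cup Y]$. Pin the free vertices that are mapped to $Y$. Turn each of the $j$ members of the packing that meet $Y$ into a new fragment with $S\cup D=V(H)$ and $\varphi(D)\subseteq Y$. We get a pattern $\sigma$ on $X$, a realization in $(U,X)$, and a packing in the rest of $G[U]$. This step is reversible. Hence the required value is the maximum of $j+\val(U,X,\sigma)$ over the patterns $\sigma$ obtained from $\sigma'$ by pinning free vertices to $Y$ and adding $j$ such fragments.
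\end{proof}

\begin{lemma}\label{assemble}
If no block of $H$ is bipartite, then Assemble is efficient.
\end{lemma}

\begin{proof}
A 2-connected subgraph of $G[U]$ lies in one piece or in $G[B]$. Every block of $H$ is 2-connected and has an odd cycle of length at most $h$. So each block of a copy of $H$ in $G[U]$ lies in a piece. As the pieces are disjoint and $H$ is connected, the whole copy lies in one piece. Thus, for every set $I$,
\begin{equation}\label{additive}
\nu(G[U\setminus I])=\sum_{v\in B}\nu(G[P_v\setminus I]).
\end{equation}

Fix a pattern $\sigma$. We may assume that each of its injections is an embedding, as otherwise the value is $-\infty$. Let $F$ be the disjoint union of its free sets, so $|F|\le h\kappa$. Two elements of $F$ are \emph{adjacent} if they come from the same fragment and are adjacent in $H$.

A \emph{shape} is a partition of $F$ into non-empty classes $F_1,\dots,F_\ell$, with at most one \emph{root} chosen in each class, such that adjacent elements of different classes are both roots. There are $2^{O(\kappa\log\kappa)}$ shapes. A tuple $(v_1,\dots,v_\ell)$ of distinct vertices of $B$ is \emph{admissible} if $v_iv_j\in E(G)$ whenever $F_i$ and $F_j$ have adjacent roots. In the induced case we also require $v_iv_j\notin E(G)$ whenever $F_i$ and $F_j$ have non-adjacent roots from the same fragment.

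A \emph{placement} of $F_j$ at $v$ is an injection $F_j\to P_v$ that sends the root, if there is one, and no other element to $v$, and that together with the pinned vertices is an embedding on each fragment. Edges between pieces have both ends in $B$. Therefore a realization of $\sigma$ is the same as a shape, an admissible tuple, and a placement of each $F_j$ at $v_j$.

Let $g_j(v)$ be the maximum of $\nu(G[P_v\setminus I])$ over the images $I$ of placements of $F_j$ at $v$. We read it from the table of $(U_v,X\cup\{v\})$ as follows. Let $\sigma_j$ arise from $\sigma$ by intersecting the free sets with $F_j$ and pinning the root, if there is one, to $v$. This is a pattern, by the definition of a shape. If $F_j$ has a root, then $g_j(v)$ is the value of $\sigma_j$. Otherwise a member of the packing may contain $v$, and $g_j(v)$ is the largest of the value of $\sigma_j$ and the numbers
\[1+\val\bigl(U_v,\,X\cup\{v\},\,\sigma_j\cup\{(V(H)\setminus\{z\},z\mapsto v)\}\bigr),\qquad z\in V(H).\]
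The same rule, applied to the empty pattern, gives $\nu_v=\nu(G[P_v])$. By~\eqref{additive},
\[\val(U,X,\sigma)=\sum_{v\in B}\nu_v+\max\sum_{j=1}^{\ell}\bigl(g_j(v_j)-\nu_{v_j}\bigr),\]
where the maximum is over all shapes and admissible tuples.

To evaluate this maximum when $F\neq\emptyset$, try every shape and every map $\lambda:B\to[\ell]$ from Proposition~\ref{hash}. Consider only the tuples with $\lambda(v_j)=j$ for all $j$. Every admissible tuple is considered for some $\lambda$, and the entries of a considered tuple are automatically distinct.

Group the indices $j$ by the fragment that contains the root of $F_j$; an index without a root forms its own group. Each group has at most $h$ indices, and each remaining admissibility condition concerns a single group. So we can optimize the groups separately, each by trying at most $n^h$ choices.
\end{proof}

Lemmas~\ref{scheme}, \ref{basic}, and~\ref{assemble} prove item~1 of Theorem~\ref{main}.

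\subsection{Barbells}

Let $H$ be the barbell on $2q$ vertices, and consider \SP. We use different tables, which do not record which two cliques belong to the same copy.

A \emph{system} consists of disjoint $q$-cliques, each with a designated vertex called its \emph{head}, and a matching $M$. Its \emph{size} is $|M|$. A vertex is \emph{balanced} if it is a head exactly when it is covered by $M$. Then $\nu(G)$ is the maximum size of a system in which every vertex is balanced.

The \emph{status} of a vertex records whether it is a head, another clique vertex, or in no clique, and whether it is covered by $M$. A \emph{pattern} on $X$ now assigns one of these six statuses to each vertex. The pattern $0$ uses no vertex at all. We write $\sigma=\sigma_1+\dots+\sigma_\ell$ if each vertex is in a clique in at most one $\sigma_j$, is matched in at most one $\sigma_j$, and has the combined status in $\sigma$. Let $\val(U,X,\sigma)$ be the maximum size of a system in $G[U\cup X]$ that has pattern $\sigma$ on $X$ and in which all vertices of $U$ are balanced.

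\begin{lemma}\label{barbell}
For these tables, Enlarge, Join, and Forget are efficient, and Assemble has an efficient randomized algorithm.
\end{lemma}

\begin{proof}
For Join, every clique and edge lies in $G[U_1\cup X]$ or in $G[U_2\cup X]$, so we maximize the sum of the two values over all $\sigma=\sigma_1+\sigma_2$. For Enlarge, we do the same with $G[U\cup X]$ and $G[X']$, listing the systems of $G[X']$ by brute force. For Forget, we maximize over the extensions of the pattern in which all vertices of $Y$ are balanced.

For Assemble, we may assume that $B\ne\emptyset$. Let $Z\subseteq B$ with $|Z|\in\{1,2\}$, let $O\subseteq Z$ with $|O|\le1$, and put $G_Z=G[X\cup\bigcup_{v\in Z}P_v]$. Let $g(\tau,Z,O)$ be the maximum size of a system in $G_Z$ with pattern $\tau$ on $X$, in which the vertex of $O$, if any, is an unmatched head and all other vertices outside $X$ are balanced. This number can be read from the table of $(\bigcup_{v\in Z}U_v,X\cup Z)$, which Enlarge and Join provide.

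\medskip\noindent\textbf{Plans.}
A \emph{plan} for $\sigma$ consists of a sum $\sigma=\sigma_1+\dots+\sigma_\ell$ with $0\le\ell\le2|X|$, disjoint sets $Z_1,\dots,Z_\ell\subseteq B$ of size one or two, and a matching $M_B$ of $G[B]$ that covers at most one vertex of each $Z_j$. Its value is
\[|M_B|+\sum_{j=1}^{\ell}g\bigl(\sigma_j,Z_j,Z_j\cap V(M_B)\bigr)+\sum_{v\in B\setminus\bigcup_jZ_j}g\bigl(0,\{v\},\{v\}\cap V(M_B)\bigr).\]
We claim that $\val(U,X,\sigma)$ is the maximum value of a plan. If a plan has finite value, then $M_B$ and the systems attaining its terms together form a system of that size, with pattern $\sigma$ and with $U$ balanced.

Conversely, take an optimal system and let $M_B=M\cap E(G[B])$. Every other edge of $M$ lies in some $G_{\{v\}}$. As $G[B]$ has no triangle, every clique either lies in some $G_{\{v\}}$, or consists of two vertices of $B$ and $q-2\ge1$ vertices of $X$. Partition $B$ into the pairs given by cliques of the second kind, and singletons. Each part contains at most one head, hence at most one vertex covered by $M_B$. Assign every clique and every edge of $M\setminus M_B$ to a part $Z$ such that it lies in $G_Z$. At most $2|X|$ parts receive a clique or an edge meeting $X$, and all pairs are among them. Taking these parts as $Z_1,\dots,Z_\ell$ gives a plan of value at least $|M|$.

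The finite terms of any plan count the edges of one matching of $G$, so they sum to at most $n$. We may thus replace $-\infty$ by $-n-1$ in $g$, and regard plans of negative value as infeasible.

\medskip\noindent\textbf{From plans to matchings.}
Try every sum $\sigma=\sigma_1+\dots+\sigma_\ell$ and, if $\ell\ge1$, every $\lambda:B\to[\ell]$ from Proposition~\ref{hash}. It suffices to find the best plan with $Z_j\subseteq\lambda^{-1}(j)$ for all $j$. Put $f_v=g(0,\{v\},\{v\})$. Build a multigraph with vertices $v$ and $v'$ for each $v\in B$, further vertices $d_1,\dots,d_\ell$, and the following edges.
\begin{itemize}
\item The edges of $G[B]$, uncolored and of weight $1$.
\item For each $v\in B$, an uncolored edge $vv'$ of weight $g(0,\{v\},\emptyset)-f_v$.
\item For each $j$ and each pair $(Z,O)$ as above with $Z\subseteq\lambda^{-1}(j)$, an edge of color $j$ and weight $g(\sigma_j,Z,O)-\sum_{v\in Z}f_v$. Its two ends are the vertices of $Z\setminus O$, the vertex $v'$ if $O=\{v\}$, and $d_j$ if $|Z|=1$.
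\end{itemize}
Consider a matching that covers $B$ and has exactly one edge of each color. Let $(Z_j,O_j)$ describe its edge of color $j$, and let $M_B$ be the set of its edges of the first type. A vertex of $Z_j\setminus O_j$ is covered by the colored edge, so not by $M_B$. If $v\in O_j$, then $v'$ is taken and no colored edge of the matching covers $v$, so $M_B$ covers $v$. Any other $v\in B$ is covered either by $M_B$ or by $vv'$. Hence these matchings correspond exactly to the plans under consideration, and the value of the plan is the weight of the matching plus $\sum_{v\in B}f_v$.

\medskip\noindent\textbf{Finding the best matching.}
Make the number $n'$ of vertices even by adding at most one vertex, and join all vertices outside $B$ pairwise by uncolored edges of weight $0$. We may now ask for a perfect matching. Shift all weights by a common amount so that they are non-negative. Let $K=n^{O(1)}$ exceed the weight of every perfect matching, let $K'=2^\ell n'$, and add $K(2^{j-1}+K')$ to each edge of color $j$.

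For $0\le w<K$, a perfect matching has new weight $w+K(2^\ell-1+\ell K')$ exactly when it has old weight $w$, has $\ell$ colored edges, and their powers of two sum to $2^\ell-1$. The last two conditions say that each color occurs once, because a sum of $\ell$ powers of two with a repetition has fewer than $\ell$ ones in binary. We apply Proposition~\ref{exact} for every $w$. All weights are at most $2^{O(\kappa)}n^{O(1)}$.
\end{proof}

In Lemma~\ref{scheme}, this makes $2^{O(k\log k)}n^{O(1)}$ calls to Proposition~\ref{exact}. Repeating each call $O(k\log k+\log n)$ times brings the total error probability below $1/3$. This proves the algorithmic part of item~2 of Theorem~\ref{main}. With Proposition~\ref{approx} we also obtain the following.

\begin{corollary}\label{nodec}
The problems for which Theorem~\ref{main} gives an algorithm can be solved in time $2^{k^{O(1)}}n^{O(1)}$ (randomized for barbells) with no decomposition given, where $k\le\btw(G)+1$ is the OCP-treewidth of $G$.
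\end{corollary}

\section{Hardness of packing problems}\label{sec-hard}

We call a problem \emph{CSP-hard} if there is a polynomial-time reduction to it from \textsc{2-CSP} that also outputs a bipartite tree decomposition of width $O(m)$. Such a problem is \W-hard parameterized by $\btw$. By Proposition~\ref{csp}, under the ETH it has no algorithm with running time $f(k)\cdot n^{o(k/\log k)}$.

We use two normal forms of \textsc{2-CSP}, both with $O(m)$ variables and constraints.
\begin{enumerate}
\item[(F1)] The constraint graph is bipartite, \emph{left} variables have degree at most three, and \emph{right} variables have degree two.
\item[(F2)] The constraint graph is a 3-regular bipartite multigraph.
\end{enumerate}
To get (F1), replace each variable of degree $d$ by a path of $d$ variables tied by equality constraints, each inheriting one constraint. Then subdivide every constraint by a new right variable, tied by equality to one end. To get (F2) from (F1), add variables to equalize the two sides, and then add trivial constraints. In both forms, K\H{o}nig's edge-coloring theorem lets us give each constraint a \emph{label} in $\{1,2,3\}$ so that the constraints at a variable have distinct labels.

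A vertex $v$ \emph{carries} a connected rooted graph on fewer than $h$ vertices if a new copy of that graph is attached by identifying its root with $v$. The \emph{weight} of $v$ is the number of vertices of the carried graph, root included.

\begin{observation}\label{weight}
If the non-root vertices of the graph carried by $v$ have no further neighbors, then every copy of $H$ that meets this graph contains $v$. Hence, in an $H$-factor, the copy containing $v$ contains the whole carried graph.
\end{observation}

\subsection{Bipartite blocks that are not bridges}

\begin{lemma}\label{block}
If $H$ has a 2-connected bipartite block $D$, then \SP{} and \IP{} are \NP-complete on graphs with $\btw\le h$.
\end{lemma}

\begin{proof}
Let $d=|V(D)|\ge4$. We reduce from \textsc{$d$-Dimensional Matching}~\cite{Karp}. There are $N$ \emph{elements} of each color $z\in V(D)$, and a family of \emph{tuples}, each containing one element of each color. The question is whether the elements can be partitioned into tuples.

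We first ensure that the incidence graph of elements and tuples has girth greater than $2h$. Fix a connected $d$-regular bipartite graph $\Omega$ of girth greater than $2h$ (a component of the bipartite double cover of a graph from~\cite{ES}). Color its edges properly with $V(D)$, and fix a vertex $o$ such that $\Omega-o$ is connected. Replace each tuple by a new copy of $\Omega$ as follows. The edges at $o$ are identified, by color, with the elements of the tuple. The other edges are new elements. Each vertex other than $o$ gives a new tuple, consisting of its incident edges.

A partition must choose exactly one end of each edge of $\Omega-o$, that is, one of the two sides of $\Omega-o$. One side covers all $d$ old elements and the other covers none, so the new instance is equivalent. A cycle of its incidence graph lies in one gadget or crosses a gadget between two old elements. Either way it traces a cycle of $\Omega$, and so has length greater than $2h$. All colors still have the same number of elements, which we again call $N$.

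Let $H_z$ be the component of $H-E(D)$ that contains $z\in V(D)$. To build $G$, take the set $B$ of elements, put a copy of $D$ on each tuple according to the colors, and let each element of color $z$ carry $(H_z,z)$. The graph $G[B]$ is bipartite, as it has a homomorphism to $D$. A central bag $B$ with no apices, and one leaf bag of apices for each carried graph, show that $\btw(G)\le h$. Also, $|V(G)|=Nh$. Two tuples share at most one element, so a partition into tuples gives an induced $H$-factor.

Conversely, take any $H$-factor. Suppose that its $i$-th copy contains $n_i$ elements and $t_i$ whole tuples. Let $c(F)$ be the number of subgraphs of $F$ isomorphic to $D$. As $D$ is 2-connected, $c(H)=1+\sum_zc(H_z)$. Likewise, a copy of $D$ in $G$ lies in a carried graph or in $G[B]$. In the latter case it is the copy on a tuple: any two of its edges lie on a cycle of length at most $h$, and by the girth condition such a cycle uses edges of one tuple only. Therefore
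\[N\,c(H)\le N\sum_zc(H_z)+\sum_it_i,\qquad\text{that is,}\qquad\sum_it_i\ge N.\]
The $n_i\le h$ elements and the $t_i$ tuples induce a forest in the incidence graph, so $n_i\ge(d-1)t_i+1$. This is strict if $t_i=0$, since a copy of $H$ does not fit in one carried graph and hence $n_i\ge2$. Summing,
\[Nd=\sum_in_i\ge(d-1)\sum_it_i+N\ge Nd.\]
Equality holds throughout, so no $t_i$ is zero. We have found $N$ disjoint tuples.
\end{proof}

\subsection{A selection gadget}

A \emph{selection instance} consists of a graph $G_0$ and the following data.
\begin{itemize}
\item A set $B$ that induces a bipartite graph, partitioned into $r$ \emph{classes}.
\item A partition of $V(G_0)$ into a set $A$ and sets $P_v$, $v\in B$, such that $P_v\cap B=\{v\}$ and every edge between two sets $P_v$ has both ends in $B$.
\item For each $v\in B$, sets $I_v,J_v$ of size less than $h$ with $I_v\cup J_v=P_v$, such that $|I_v|$ and $|J_v|$ depend only on the class of $v$.
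\end{itemize}
A \emph{selection} declares one vertex of each class \emph{active} and the others \emph{idle}. The \emph{selected graph} is induced by $A$, the sets $J_v$ of the active vertices, and the sets $I_v$ of the idle vertices. We will specify $I_v$ and $J_v$ by saying what $v$ carries when idle and when active. If $I_v=\emptyset$, we say that $v$ is \emph{absent} when idle.

\begin{lemma}[Selection]\label{select}
Given a selection instance, one can construct in polynomial time a graph $G$ and a bipartite tree decomposition of width $O(|A|+r)$, such that $G$ has an $H$-factor if and only if some selected graph has one. The same equivalence holds for induced $H$-factors.
\end{lemma}

\begin{proof}
We start with the gadget of Kirkpatrick and Hell~\cite{KH}, whose proof we include for completeness. Let $Z$ be a smallest leaf block of $H$. Let $c$ be its cut vertex, or any vertex if $Z=H$, and let $z\in V(Z)\setminus\{c\}$. A \emph{switch} between two vertices $a$ and $b$ is a new copy of $H-z$ in which the neighbors of $z$ are joined to both $a$ and $b$.

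We claim that, in an $H$-factor, the switch forms a copy together with $a$ or with $b$. Every copy meeting the switch contains $a$ or $b$. So if the claim fails, the switch is split into two non-empty sets $Y_a$ and $Y_b$, lying in two different copies that contain $a$ and $b$, respectively. Say $c\notin Y_a$. Since $Y_a\cup\{a\}$ is connected, $Y_a\subseteq V(Z)\setminus\{z,c\}$. The vertex $a$ separates $Y_a$ from the rest of its copy, so $Y_a\cup\{a\}$ contains a leaf block of that copy. This block is smaller than $Z$, a contradiction.

To make a set $S$ of $h$ vertices \emph{virtual}, add a new copy of $H$, called the base, and join its vertices bijectively to those of $S$ by $h$ switches. In an $H$-factor, the base vertices not taken by switches must be covered within the base. Hence the gadget covers itself and either all of $S$ (we say that $S$ is \emph{used}) or nothing else. Both options can be achieved with induced copies.

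For each $v\in B$, add to $G_0$ a set $F_v$ of $h-|J_v\setminus I_v|\ge1$ isolated vertices and a set $F'_v$ of $h$ isolated vertices. The set $(I_v\setminus J_v)\cup F_v$ has size $h+|I_v|-|J_v|\le2h-1$, which depends only on the class $C$ of $v$. For each class $C$, add a set $T_C$ of isolated vertices that brings this size up to $h(h-1)$. As $h\ge3$, $T_C$ is non-empty. For each $v\in C$, make the following sets virtual:
\begin{enumerate}
\item[(a)] the sets $F'_v$ and $(J_v\setminus I_v)\cup F_v$;
\item[(b)] the $h$ parts of a partition of $(I_v\setminus J_v)\cup F_v\cup T_C\cup F'_v$ into sets of size $h$, each containing exactly one vertex of $F'_v$.
\end{enumerate}
Let $G$ be the resulting graph.

In an $H$-factor of $G$, the vertices of $F_v$, $F_v'$, and $T_C$ can be covered only by using virtual sets. If $F'_v$ is not used, then all sets in (b) are used, and neither set in (a) is; call $v$ active. If $F'_v$ is used, then no set in (b) is, so the second set in (a) must cover $F_v$; call $v$ idle. Since $T_C$ is covered exactly once, each class has exactly one active vertex. The vertices left uncovered by the gadgets are precisely those of the selected graph. Conversely, every selection can be produced in this way. This proves both equivalences.

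The decomposition is a star. Its center has bipartite part $B$ and apex set $A\cup\bigcup_CT_C$. For each $v\in B$, one leaf consists of these apices, $P_v$, and the $O(1)$ vertices created for $v$, all declared to be apices.
\end{proof}

\subsection{Bridges}

For a bridge $uv$ of $H$, let $H_u$ and $H_v$ be the components of $H-uv$, rooted at $u$ and $v$. The bridge is \emph{balanced} if they have the same number of vertices.

\begin{lemma}\label{unbalanced}
If $H$ has a bridge that is not balanced, then \SP{} and \IP{} are CSP-hard.
\end{lemma}

\begin{proof}
Let $uv$ be the bridge, with $p=|V(H_u)|>q=|V(H_v)|$. Let $w$ be a neighbor of $u$ in $H_u$, and write $(a_1,a_2,a_3)=(w,u,v)$. Let $H^\circ$, rooted at $u$, be induced by $u$ and the components of $H-u$ that contain neither $v$ nor $w$.

\medskip\noindent\textbf{Construction.}
We turn an instance in form (F1) into a selection instance. For each variable $i$, the set $A$ contains a copy $A_i$ of $H-V(H^\circ)-\{v,w\}$. For each value $x$, the set $B$ contains a path on three \emph{ports} $(i,x,1),(i,x,2),(i,x,3)$. The port $(i,x,s)$ is joined to the vertices of $A_i$ that are adjacent to $a_s$ in $H$.
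\begin{itemize}
\item An active port carries $H^\circ$ if $s=2$, and a single vertex otherwise.
\item If $i$ has no constraint labeled $s$, the port $(i,x,s)$ is absent when idle. Otherwise it carries $H_v$ when idle, and it gets a new neighbor in $B$, its \emph{partner}.
\item An active partner of a right variable carries $H_v$. In every other case a partner carries $H_u$ and is called \emph{heavy}.
\item For each constraint $e=ij$ labeled $s$ and each $(x,y)\in R_e$, the partners of $(i,x,s)$ and $(j,y,s)$ are adjacent.
\end{itemize}
For fixed $i$ and $s$, the $N$ ports form a class, and so do their partners. The ports and partners of one value form a tree. Coloring the trees of left variables alike, and those of right variables the opposite way, shows that $B$ induces a bipartite graph. We have $|A|+r=O(m)$, so by Lemma~\ref{select} it suffices to analyze selected graphs.

Given a satisfying assignment, activate the ports and partners of the assigned values. With their carried graphs, each of the following induces a copy of $H$: the set $A_i$ and its three active ports; a present idle port and its partner; the two active partners of a constraint. These copies form an induced $H$-factor.

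Conversely, take any $H$-factor of a selected graph. Let $W_i$ consist of $A_i$ and the present ports of $i$ with their carried graphs. If $i$ has degree $d$, then $|W_i|=h+d(N-1)q$.

\medskip\noindent\textbf{Each constraint chooses an allowed pair.}
By Observation~\ref{weight}, the copy containing a heavy partner of $i$ consists of its carried graph and $q$ further vertices. Since $q<p$, it contains no other heavy partner. There are two possibilities. If it contains an active partner of a right variable, which has weight $q$, then the two partners are adjacent, and we say that they \emph{settle} their constraint. Otherwise the $q$ further vertices lie in $W_i$ and include the port of the heavy partner.

Let $j$ be a right variable. Its $2(N-1)$ heavy partners all fall under the second possibility, so they leave exactly $h$ vertices of $W_j$. Suppose that $d'\le2$ constraints at $j$ are not settled. The $h$ remaining vertices, together with the graphs carried by the active partners of $j$ for these constraints, form a union of copies of the factor. So $h$ divides $d'q$. Since $2q<h$, we get $d'=0$. Thus every constraint is settled, by two partners whose values satisfy it.

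\medskip\noindent\textbf{The choices at a variable agree.}
Fix a variable $i$. If it has a constraint labeled $s$, let $x_s$ be the value of the partner of $i$ that settles it. Otherwise let $x_s$ be the value of the active port in position $s$. It remains to prove that $x_1=x_2=x_3$.

Let $L$ consist of $A_i$ and the three active ports with their carried graphs. We identify $L$ with $V(H)$; it then induces a spanning subgraph of $H$. Let $J$ be the set of those $s$ for which $(i,x_s,s)$ is idle. For $s\in J$, the partner of the active port $a_s$ is heavy and does not settle its constraint. Its copy therefore takes a set $Q_s\subseteq W_i$ of $q$ vertices with $a_s\in Q_s$. Idle ports have weight $q$, so $Q_s\subseteq L$. Counting the edges of this copy gives
\[e(H[Q_s])\ge e(H)-e(H_u)-1=e(H_v).\]
Every present idle port $(i,x,s)$ with $x\ne x_s$ is taken by its partner. What is left of $W_i$ is $L\setminus\bigcup_{s\in J}Q_s$, together with the ports $(i,x_s,s)$, $s\in J$, and their carried graphs. These are $h$ vertices, so they form one copy $H'$ of the factor.

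Put $Y=\bigcup_{s\in J}(Q_s\setminus\{a_s\})$. If we let $(i,x_s,s)$ stand for $a_s$, then $H'$ is a subgraph of the graph obtained from $H-Y$ by attaching $|J|$ copies of $H_v$. The sets $Q_s$ are disjoint, and every edge inside one of them has an end in $Y$. Hence
\[e(H)=e(H')\le e(H-Y)+|J|\,e(H_v)\le e(H)-\sum_{s\in J}e(H[Q_s])+|J|\,e(H_v)\le e(H).\]
Equality in the first inequality shows that $H'$ contains every edge of $H-Y$. Equality in the second shows that every edge of $H$ with an end in $Y$ lies inside some $Q_s$. Thus $Q_s\setminus\{a_s\}$ is a union of components of $H-a_s$, with $q-1$ vertices in total.

We deduce that $Y$ contains none of $w,u,v$. Each of the following has at least $q$ vertices: the component of $H-v$ containing $u$ and $w$; the component of $H-w$ containing $u$ and $v$; the component of $H-u$ containing $v$. The only case left is $w\in Q_2$. Then $Q_2$ contains the component of $H-u$ containing $w$, and it contains $H^\circ$ by Observation~\ref{weight}. So it contains all $p>q$ vertices of $H_u$, which is impossible.

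Therefore $wu$ and $uv$ are edges of $H-Y$, and so of $H'$. The three ports $(i,x_s,s)$ thus form a path, which means that $x_1=x_2=x_3$.
\end{proof}

For balanced bridges we pass through a matching problem. A \emph{comb} is a path $b_1b_2b_3$, its \emph{spine}, with a \emph{tooth} $b_s^+$ attached to each $b_s$. From an instance in form (F2), build a graph $\Gamma$ as follows.
\begin{itemize}
\item For each variable $i$ and value $x$, take a tree $T_{i,x}$ made of two combs, with spines $b_1b_2b_3$ and $c_1c_2c_3$, and the edge $b_3^+c_2^+$. Its \emph{entry} is $b_2^+$. Its first, second, and third \emph{exits} are $b_1^+$, $c_1^+$, and $c_3^+$.
\item For each variable $i$, add a vertex $z_i$ adjacent to the entries of all trees $T_{i,x}$.
\item For each constraint $e=ij$ labeled $s$ and each $(x,y)\in R_e$, join the $s$-th exits of $T_{i,x}$ and $T_{j,y}$.
\end{itemize}
Each tree has six vertices on each side, with the entry on one side and all exits on the other. As the constraint graph is bipartite, so is $\Gamma$. Each variable has two \emph{families} of $N$ spines, namely its $b$-spines and its $c$-spines. There is no edge between two spines.

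\begin{lemma}\label{combs}
The instance is satisfiable if and only if one can delete the vertices of one spine from each family so that the rest of $\Gamma$ has a perfect matching.
\end{lemma}

\begin{proof}
Given a satisfying assignment, delete both spines in the tree of each assigned value. In these trees, match the entry to $z_i$, match $b_3^+$ to $c_2^+$, and match the exits along the constraints. In all other trees, match each spine vertex to its tooth.

Conversely, suppose that the $b$-spine of $T_{i,x}$ and the $c$-spine of $T_{i,y}$ are deleted. The entry of $T_{i,x}$ must be matched to $z_i$. If $y\ne x$, then in $T_{i,y}$ the vertex $c_2^+$ is matched to $b_3^+$, hence $b_3$ is matched to $b_2$, and the entry cannot be matched. So $y=x$, and we assign $x$ to $i$.

The three exits of $T_{i,x}$ are matched outside this tree. In any other tree of $i$, the six vertices on the side of the entry are matched inside the tree, hence so are the other six. Thus exits of assigned trees are matched to exits of assigned trees, and every constraint is satisfied.
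\end{proof}

\begin{lemma}\label{balanced}
If $H$ has a balanced bridge $uv$ such that $H_u$ is not complete, then \SP{} and \IP{} are CSP-hard.
\end{lemma}

\begin{proof}
Let $q=h/2$, and let $a_1a_2a_3$ be an induced path in $H_u$. We define a selection instance in which $B$ induces $\Gamma$. For each family and each $s\in[3]$, the spine vertices in position $s$ form a class. All other vertices form one more class. The vertices on one side of $\Gamma$ carry $H_u$ and those on the other side carry $H_v$, except that an active spine vertex carries a single vertex.

For each family, put a copy of $H-\{a_1,a_2,a_3\}$ into $A$, and join every spine vertex in position $s$ of the family to the neighbors of $a_s$ in this copy. We make one change if $u=a_s$ for some $s$: we then omit $V(H_v)$ from the copy, and let the active vertex in position $s$ carry $H[V(H_v)\cup\{u\}]$, rooted at $u$.

In a selected graph, each family thus has a set $L$ of $h$ vertices, consisting of its part of $A$ and its three active vertices with their carried graphs. This set induces $H$ if the active vertices form a spine, and has fewer than $e(H)$ edges otherwise. Every neighbor of $L$ is a vertex of $B$ of weight $q$. Two adjacent vertices of $B$ outside all sets $L$ induce $H$ together with their carried graphs. So spines and a matching as in Lemma~\ref{combs} give an induced $H$-factor.

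Conversely, take any $H$-factor of a selected graph. The vertices of $L$ corresponding to $H_v$ are attached to the rest of the graph only through the vertex corresponding to $u$. Hence one copy contains all these $q+1$ vertices. It has no room for a neighbor of $L$ with its carried graph, so its vertex set is $L$. The active vertices of each family therefore form a spine. Every other copy consists of two adjacent vertices of $B$ with their carried graphs, which gives a perfect matching of the rest of $\Gamma$. Lemmas~\ref{select} and~\ref{combs} finish the proof.
\end{proof}

\begin{lemma}\label{indbarbell}
If $H$ is a barbell, then \IP{} is CSP-hard.
\end{lemma}

\begin{proof}
Let $h=2q$. We use $\Gamma$ with the classes of the previous proof. Every vertex carries $K_q$, except that an active spine vertex in position $1$ or $2$ carries a single vertex. For each family, put a clique $C$ of size $q-2\ge1$ into $A$. Join $C$ completely to the spine vertices of the family in positions $1$ and $2$. Also join it completely to the non-root vertices of the cliques carried by these vertices and by their teeth.

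If a spine $b_1b_2b_3$ of the family is active, then $C\cup\{b_1,b_2\}$ and the clique carried by $b_3$ induce $H$. So spines and a matching as in Lemma~\ref{combs} give an induced $H$-factor.

Conversely, an induced $H$-factor of a selected graph partitions it into $q$-cliques, paired so that exactly one edge joins the two cliques of a pair. An active vertex in position $1$ or $2$ has neighbors only in $B\cup C$, and $B$ contains no triangle. Its $q$-clique is therefore $C\cup\{b_1,b_2\}$, where $b_1b_2b_3$ is its spine. In particular, these two active vertices of a family lie on the same spine. Such cliques cover $A$, so all other cliques of the partition are carried cliques.

A carried clique adjacent to $C$ is joined to it by at least $q-1\ge2$ edges. The only other clique adjacent to $C\cup\{b_1,b_2\}$ is the one carried by $b_3$, so these two are paired. The remaining cliques are paired along edges of $\Gamma$. Lemmas~\ref{select} and~\ref{combs} finish the proof.
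\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The algorithms were given in Section~\ref{sec-fpt}, and Lemma~\ref{indbarbell} completes item~2. Suppose that $H$ has a bipartite block and that none of Lemmas~\ref{block}, \ref{unbalanced}, and~\ref{balanced} applies. Then $H$ consists of two copies of $K_q$ joined by a bridge, where $q\ge2$ because $h\ge3$. For $q=2$ this is the path on four vertices, which has a bridge that is not balanced. So $H$ is a barbell, and item~3 follows.
\end{proof}

\subsection{Odd-minor packing and scattered packing}

The next two lemmas prove Theorem~\ref{main2}.

\begin{lemma}
If $H$ is 2-connected and non-bipartite, then \OP{} is CSP-hard.
\end{lemma}

\begin{proof}
We start from an instance in form (F2).

\medskip\noindent\textbf{A routing problem.}
We build a graph $\Lambda$. For each variable $i$, take a path $L_i$ with vertices numbered $0,\dots,6N$. Its two ends form a \emph{terminal pair}. For $x\in[N]$, \emph{segment} $x$ consists of the vertices $6x-5,\dots,6x-1$. Its three odd vertices are its \emph{ports}, labeled $1,2,3$. Add a \emph{bypass} vertex adjacent to the vertices $6x-6$ and $6x$.

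For each constraint $e=ij$ labeled $s$, add a terminal pair of two new vertices. One is adjacent to all ports labeled $s$ on $L_i$, and the other to all ports labeled $s$ on $L_j$. For each $(x,y)\in R_e$, add a \emph{connector} vertex adjacent to the ports labeled $s$ in segment $x$ of $L_i$ and in segment $y$ of $L_j$.

The graph $\Lambda$ is bipartite, with the odd path vertices and the bypasses on one side. All terminals are on the other side. Bypasses and connectors are called \emph{red}. The red vertices of one variable, or of one constraint, form a \emph{group}. A \emph{routing} is a set of disjoint paths that join all terminal pairs and use at most one vertex of each group.

We claim that a routing exists if and only if the instance is satisfiable. Given a satisfying assignment, route the pair of each variable along $L_i$, bypassing the segment of its value. Route the pair of each constraint through two of the released ports and their connector.

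Conversely, take a routing. Every terminal lies on its own path, so the path of each constraint needs a connector. There are as many such paths as groups of connectors. Hence they use exactly one connector of each group, and the paths of the variables use none. The path of variable $i$ thus consists of vertices of $L_i$ and at most one bypass, so it covers $L_i$ except for at most one segment. Let $x_i$ be the number of this segment, or an arbitrary value if there is none. Both neighbors of the used connector of $e=ij$ lie on the path of a constraint. They are therefore in segments $x_i$ and $x_j$, and $(x_i,x_j)\in R_e$.

\medskip\noindent\textbf{Construction.}
Fix a vertex $z$ and an edge $ab$ of $H$. We obtain $G$ from $\Lambda$ by adding one \emph{token} vertex for each group, and the following disjoint \emph{cells}.
\begin{itemize}
\item For each red vertex $\rho$, the cell $C_\rho$ is a copy of $H-z$. The neighbors of $z$ in it are joined to $\rho$ and to the token of the group of $\rho$.
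\item For each terminal pair $(y,y')$, the cell is a copy of $H-ab$ with a new vertex $b'$ adjacent to $b$. It is attached by the two edges $ay$ and $b'y'$.
\end{itemize}
We ask for a packing with as many members as there are cells.

The decomposition is again a star. Its center has bipartite part $V(\Lambda)$, and its apices are the tokens and the vertices of the terminal cells. For each red $\rho$, one leaf consists of $C_\rho$, $\rho$, and the token, all declared to be apices. The width is $O(m)$.

Suppose that a routing exists. Each of its paths has even length. With the cell of its terminal pair, it forms $H$ with $ab$ replaced by an odd path, and this graph has $H$ as an odd-minor. Each cell $C_\rho$ forms a copy of $H$ with the token if the routing uses $\rho$, and with $\rho$ otherwise. This is a packing of the required size.

\medskip\noindent\textbf{From a packing to a routing.}
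Shrink each member of a packing to its trees and connecting edges, and prune the trees until every leaf is incident with a connecting edge. Call the result a \emph{model}. A model has at least $h$ vertices and at least $e(H)$ edges. It is non-bipartite, since an odd cycle of $H$ lifts to a cycle with an odd number of monochromatic edges and an even number of other edges. It is also 2-connected: after deleting a vertex from one tree, the other trees still form a connected graph, and each remaining part of that tree has a connecting edge to them.

Every model meets a cell, because deleting the cells leaves $\Lambda$ and isolated tokens. Moreover, every cell meets at most one model.
\begin{itemize}
\item A terminal cell has $e(H)$ edges, one of which is pendant, so it contains no model. A model that meets it therefore uses both attaching edges.
\item A model that meets $C_\rho$ contains $\rho$ or the token. If two models did so, one of them would contain $\rho$ and not the token. Being 2-connected, it would lie within $C_\rho\cup\{\rho\}$, and so it would contain all of $C_\rho$, a contradiction.
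\end{itemize}
So, in a packing of the required size, every cell meets exactly one model and every model meets exactly one cell. In each group, all red vertices but at most one belong to the models of their own cells, since there is only one token. The model of a terminal cell has a cycle through $ay$, which must return through $b'y'$. It thus contains a path from $y$ to $y'$ that avoids all cells, and hence lies in $\Lambda$. These paths form a routing.
\end{proof}

\begin{lemma}
If $H$ is connected and non-bipartite, then \ScP{} is \W-hard parameterized by $\oct$. Under the ETH, it cannot be solved in time $f(\oct)\cdot n^{o(\oct)}$.
\end{lemma}

\begin{proof}
Deciding whether a graph $F$ has an independent set of size $k$ is \W-hard, and under the ETH it cannot be done in time $f(k)\cdot|V(F)|^{o(k)}$~\cite{CHKX}. Take $2k$ \emph{classes} $X_1,\dots,X_k,Y_1,\dots,Y_k$, each a copy of $V(F)$. Join $x\in X_i$ to $y\in Y_j$ if $i=j$ and $x\ne y$, or if $i\ne j$ and $x,y$ are equal or adjacent in $F$. This bipartite graph has an independent set meeting every class if and only if $F$ has an independent set of size $k$.

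Fix $z\in V(H)$. For each class, add a copy of $H-z$, called its \emph{cell}, and join the neighbors of $z$ in it to the whole class. The resulting graph has $\oct\le2k(h-1)$. An independent set with one vertex in each class gives $2k$ copies of $H$ with no edges between them.

Conversely, take a scattered packing of $2k$ copies. Each copy meets a cell, as $H$ is not bipartite. A copy that meets a cell has an edge leaving it. It thus contains a vertex of the class and a vertex adjacent to the whole class. Two copies meeting the same cell would therefore be adjacent. So each copy meets its own cell and contains a vertex of the corresponding class, and these $2k$ vertices are independent.
\end{proof}

\section{Further research}\label{sec-open}

Theorem~\ref{main} separates fixed-parameter tractability from \W-hardness for every connected graph $H$, but it leaves a finer question open. If all bipartite blocks of $H$ are bridges, which of the \W-hard cases are in \XP? We also did not treat disconnected graphs $H$, nor \OP{} when $H$ has a cut vertex.

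The algorithm for barbells uses randomness only through Proposition~\ref{exact}. A deterministic polynomial-time algorithm for \textsc{Exact Matching} in general graphs would derandomize it, and it would be interesting to avoid this dependence.

Two gaps in the running times remain. When all blocks of $H$ are cliques on at least three vertices, the lower bound of~\cite{EM} does not apply, and time $2^{O(k)}\cdot n^{O(1)}$ may be achievable. For \OP, a factor of $\log k$ in the exponent separates our lower bound from the algorithm of~\cite{JMST}.

\end{document}
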